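\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\WT}{W_{\T}}
\newcommand{\Wh}{\widehat{W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Frac}{Frac}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
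\numberwithin{equation}{section}

\begin{document}

\title{The Double Affine Bruhat Order Is the Closure Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We prove that the Bruhat order of Braverman, Kazhdan, and Patnaik is the closure order on the Iwahori double cosets of a Kac--Moody loop group. The result holds for every generalized Cartan matrix and in every characteristic, and it has a version in mixed characteristic. We also show that the boundary of a Schubert cell is cut out by one equation, and we extend to Kac--Moody groups the description of the special fiber of a local model by the admissible set.

\section{Introduction}

Let $G$ be a split Kac--Moody group over a discretely valued field, and let $I$ be its Iwahori subgroup. The double cosets of $I$ in the Cartan semigroup $G^+\subset G$ are indexed by the semidirect product $\WT$ of the Tits cone and the Weyl group. In finite type $\WT$ is an affine Weyl group, and its Bruhat order records which Schubert cells lie in the closure of which. In affine type $\WT$ is the double affine Weyl semigroup, which is not a Coxeter group.

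Braverman, Kazhdan, and Patnaik \cite{BKP} nevertheless used reflections to define a relation on $\WT$. Muthiah \cite{M1} proved that it is a partial order, and Muthiah and Orr \cite{MO} proved that it is compatible with an integer valued length. Welch \cite{W} studied its cocovers and showed that its intervals are finite in affine ADE type. Philippe \cite{P} and H\'ebert and Philippe \cite{HP1} showed that it is graded, with finite intervals, in all types.

Behind this work is the expectation that the order describes closures of double affine Schubert cells. This is stated as a heuristic in \cite[\S1.4]{MO}, and it underlies the Kazhdan--Lusztig theory proposed in \cite{M2, HP2}. The classical proof uses reduced words and proper Bott--Samelson varieties, neither of which is available here. The closest result that we know is due to Bouthier and Vasserot \cite{BV}, who treat the spherical and semi-infinite orbits on the affine Grassmannian of a symmetrizable group.

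First, we determine how Iwahori double cosets degenerate in one parameter. The base field may be any discretely valued field with infinite residue field, such as $\mathbb C(\!(\pi)\!)$ or the maximal unramified extension of $\mathbb Q_p$.

\begin{thm}(Theorem \ref{thm:arc} below)
Let $x\in\WT$. If the generic point of an arc in $G$ lies in $IxI$, then its special point lies in $IyI$ for some $y\le x$. Every $y\le x$ occurs in this way.
\end{thm}

Second, we obtain the Schubert varieties. Let $k$ be algebraically closed. A subset of $G(k(\!(\pi)\!))$ is closed if its preimage in every algebraic family is closed.

\begin{thm}(Theorem \ref{thm:closure} below)
For every $x\in\WT$,
$$\overline{IxI}=\bigsqcup_{y\le x}IyI .$$
The cell $IxI$ is the locus in $\overline{IxI}$ where one explicit regular function is nonzero.
\end{thm}

The cocovers of $x$ therefore index the maximal Schubert varieties in a hypersurface of $\overline{IxI}$. The same method handles a Hecke modification that collides with an Iwahori structure. For reductive groups the next statement goes back to Zhu \cite{Z}; see \cite{AGLR} for an approach through semi-infinite orbits.

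\begin{thm}(Theorem \ref{thm:adm} below)
Let $\eta$ be dominant. The limits of Hecke modifications of type $\eta$ are exactly the elements of the cells $IyI$ with $y\le\pi^{w\eta}$ for some $w$ in the Weyl group.
\end{thm}

The proofs compare a degeneration with its Gauss decomposition, whose torus part is visibly semicontinuous. Section \ref{sec:ret} uses the masure to bound that torus part. Section \ref{sec:crit} turns the bound into a chain in the Bruhat order, under a nondegeneracy condition that is automatic in finite type. Section \ref{sec:deg} shows that every degeneration satisfies this condition.

\section{Background}

Fix a generalized Cartan matrix, not necessarily symmetrizable. Fix dual lattices $X$ and $Y$ containing linearly independent simple roots $\alpha_i$ and linearly independent simple coroots $\alpha_i^\vee$. We assume that $X$ contains fundamental weights $\Lambda_i$. Put $\rho=\sum\Lambda_i$ and choose a strictly dominant $\rho^\vee\in Y$. Let $W$ be the Weyl group, $\Phi$ the set of real roots, and $\T\subset Y$ the set of conjugates of dominant coweights.

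We write $\mu\le\lambda$ if $\lambda-\mu$ lies in $Q^\vee_+=\sum\Z_{\ge0}\alpha_i^\vee$. This holds exactly when $\ip{\lambda-\mu}{\Lambda}\ge0$ for all dominant $\Lambda\in X$. For $\lambda$ dominant, the inequality $\mu\le\lambda$ is \textbf{nondegenerate} if every connected component of $\supp(\lambda-\mu)$ contains an $i$ with $\ip{\lambda}{\alpha_i}>0$.

Let $P(\lambda)\subset\T$ be the set of weights of the irreducible module of highest weight $\lambda$ for the dual Kac--Moody algebra. It is stable under $W$. With $\nu$ it contains the root string from $\nu$ to $s_\beta\nu$. Each $\nu\in P(\lambda)$ satisfies $\nu\le\lambda$ nondegenerately \cite[Prop.~3.6, Lemma 11.2]{K}.

\subsection{Bruhat Order}

Let $\Wh=Y\rtimes W$ and $\WT=\{\pi^\nu w:\nu\in\T,\ w\in W\}$. The \textbf{type} of $\pi^\nu w$ is the dominant conjugate of $\nu$. The group $\Wh$ acts on $\A=Y\otimes\mathbb R$ by $\pi^\nu w(p)=wp-\nu$. The \textbf{walls} are the hyperplanes $\{\beta=j\}$ with $\beta\in\Phi$ and $j\in\Z$. The reflection in $\{\beta=j\}$ is $\pi^{-j\beta^\vee}s_\beta$.

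Let $C\subset\A$ be the closed dominant cone. A positive or negative \textbf{local chamber} at $p$ is the germ at $p$ of $p+wC$ or $p-wC$. Let $\fc$ and $\fc'$ be the germs at $0$ of $C$ and $-C$. An affine root $\beta+j\pi$, viewed as the function $\beta+j$, is positive when it is nonnegative on $\fc$.

\begin{definition}
Let $x\in\WT$ and let $r$ be the reflection in a wall. Write $x\to rx$ if the wall separates $\fc$ from $x\fc$, and $x\to' rx$ if it separates $\fc$ from $x\fc'$. Write $y\le x$, or $y\le' x$, if $y$ is reached from $x$ by arrows of the first, or second, kind.
\end{definition}

The relation $\le$ is the Bruhat order of \cite{BKP, M1}, and $\le'$ is auxiliary. An arrow of either kind replaces the coweight $\nu$ by a point of the string from $\nu$ to $s_\beta\nu$. So everything below an element of type $\lambda$ has its coweight in $P(\lambda)$.

\begin{rem}
The semigroup in \cite{W} is obtained from ours by inversion, which preserves the order. The assumption on fundamental weights loses no posets. If there are $n$ simple roots, we can replace $Y$ by $Y\oplus\Z^n$ and add the $i$th basis vector to $\alpha_i^\vee$, and the connected components of the order stay the same up to isomorphism.
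\end{rem}

\begin{lem}\label{lem:lift}
Let $s\in W$ be a simple reflection with $y<sy$. If $sy\le x$ or $sy\le sx$, then $y\le x$.
\end{lem}

\begin{proof}
Only the wall of $s$ separates $\fc$ from $s\fc$. So $z\to rz$ implies $sz\to srz$ unless $r=s$. It follows that $z\mapsto\min(z,sz)$ preserves the order. Apply this map to the given inequality.
\end{proof}

Every $x$ of type $\lambda$ can be written as $x=x_0w$, where $x_0=u\pi^\lambda$ and $u$ is minimal in its coset modulo the stabilizer of $\lambda$. Then $x_0$ sends each $\beta\in\Phi^+$ to the positive affine root $u\beta+\ip{\lambda}{\beta}\pi$. Thus no wall through $x_0(0)$ separates $\fc$ from $x_0\fc$, and
\begin{equation}\label{eq:thin}
x_0w'\le x_0w\quad\text{whenever }w'\le w\text{ in }W.
\end{equation}

\subsection{The Group and Its Masure}

Let $F$ be a discretely valued field with valuation ring $O$, uniformizer $\pi$, and infinite residue field $\kappa$. Let $G=G(F)$ be the minimal Kac--Moody group of Tits \cite{Ma}, with torus $T$ and root subgroups $e_\beta$. The subgroups $U^\pm$ are generated by the $e_\beta$ with $\pm\beta>0$. Choose representatives $\dot w$ defined over $\Z$, and put $\dot x=\pi^\nu\dot w$ for $x=\pi^\nu w$.

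The group $G$ acts on its masure, a set containing $\A$ and covered by the apartments $g\A$. Let $K$, $I$, and $I'$ be the pointwise stabilizers of $0$, $\fc$, and $\fc'$. Let $\fs$ be the germ at infinity of the sector $-C$. We use the following facts from \cite{GR, R1, R2}; the first assertion of (M2) is the main theorem of \cite{H1}. See also \cite[\S1]{BGR} and \cite{H2}.

\begin{enumerate}
\item[(M1)] The stabilizer of $\A$ acts on it through $\Wh$, with kernel $T(O)$. The element $e_\beta(c)$ fixes the half-apartment $\{\beta+\val(c)\ge0\}$.
\item[(M2)] The intersection of two apartments $A$ and $A'$ is a finite intersection of half-apartments. If it has nonempty interior, then some element of $G$ carries $A$ onto $A'$ and fixes $A\cap A'$ pointwise.
\item[(M3)] The preorder on $\A$ given by the real Tits cone extends to a $G$-invariant preorder on the masure. Two local chambers at comparable points lie in a common apartment. So do any local chamber and any sector germ.
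\end{enumerate}

The map $A\to A'$ in (M2) is unique, and we denote it by $\phi_{A',A}$. These maps compose as expected among apartments that share a local chamber or a sector germ.

Let $\ff$ be one of $\fc,\fc',\fs$, and let $D$ be a local chamber of $\A$. If an apartment $A$ contains $D$ and $g\ff$, define
$$\pos_\ff(D,g)=\phi_{\A,A}\,\phi_{A,g\A}\,g|_{\A}\in\Wh .$$
This does not depend on $A$. If $a$ fixes $D$ and $a'$ fixes $\ff$, then $\pos_\ff(D,a\dot xa')=x$. Taking $D=\fc$ gives the decompositions
$$G^+:=\{g: g\cdot0\le0\}=\bigsqcup_{x\in\WT}IxI=\bigsqcup_{x\in\WT}IxI' .$$
The subgroup $K$ corresponds to $x\in W$. We say that $g$ has \textbf{type} $\lambda$ if $g\in K\pi^\lambda K$ with $\lambda$ dominant. For a simple reflection $s$, the positions taken at $\fc$ and at $s\fc$ differ by an element fixing their common panel. Hence
\begin{equation}\label{eq:BN}
\dot sIxI\subset IxI\cup IsxI,\qquad \dot sIxI'\subset IxI'\cup IsxI' .
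\end{equation}

\subsection{Highest Weight Modules}

For dominant $\Lambda\in X$, let $V(\Lambda)$ be the $\Z$-form of the irreducible highest weight module obtained by applying the divided power enveloping algebra to a highest weight vector $v_\Lambda$. Let $v_\Lambda^*$ be the functional that reads off the coefficient of $v_\Lambda$. The valuation of a vector in $V(\Lambda)_F$ is measured against $V(\Lambda)_O$. We use these further standard facts \cite{Ma}, \cite[\S\S4--5]{R2}.

\begin{enumerate}
\item[(G1)] The group $G$ is the union of the sets $U^+\dot xI$ for $x\in\Wh$, and likewise with $U^-$ or $I'$. It is also the union of the sets $U^-\dot wTU^+$, and factorizations in $U^-TU^+$ are unique.
\item[(G2)] The group $K$ preserves each $V(\Lambda)_O$. With the factors in either order,
$$I=(K\cap U^+)\,T(O)\,(I\cap U^-),\qquad I'=(K\cap U^-)\,T(O)\,(I'\cap U^+).$$
The groups $I\cap U^-$ and $I'\cap U^+$ act trivially on $V(\Lambda)_\kappa$.
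\end{enumerate}

It follows that
\begin{align}
g^{-1}V(\Lambda)_O&\subset\pi^{-\ip{\lambda}{\Lambda}}V(\Lambda)_O&&\text{if $g$ has type $\lambda$},\label{eq:pole}\\
\val(g^{-1}v_\Lambda)&=-\ip{\nu}{\Lambda}&&\text{if }g\in U^+\pi^\nu K,\label{eq:iwa}\\
\val\, v_\Lambda^*(g^{-1}v_\Lambda)&=-\ip{\xi}{\Lambda}&&\text{if }g\in U^+\pi^\xi T(O)U^-.\label{eq:gauss}
\end{align}
We call $\xi$ the \textbf{Gauss coweight} of $g$. It exists exactly when $v_\rho^*(g^{-1}v_\rho)\ne0$.

We also need a converse to \eqref{eq:pole}. For related statements, see \cite[Appendix A]{BKP} and \cite{BV}.

\begin{lem}\label{lem:bounded}
If $\pi^dg^{-1}V(\rho)_O\subset V(\rho)_O$ for some $d$, then $g\in G^+$.
\end{lem}

\begin{proof}
Take $d$ minimal. Since $\kappa$ is infinite, the orbit $Kv_\rho$ spans $V(\rho)_\kappa$. After multiplying $g$ on both sides by elements of $K$, we may therefore assume that $g=n\pi^\nu$ with $n\in U^+$ and $\ip{\nu}{\rho}=d$. Then the functional $v_\rho^*\circ n^{-1}=\pi^dv_\rho^*\circ g^{-1}$ is integral.

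Write $n^{-1}=n^-\pi^\eta h$ with $n^-\in U^-$ and $h\in K$. The functional $v_\Lambda^*\circ n^{-1}=\pi^{\ip{\eta}{\Lambda}}v_\Lambda^*\circ h$ takes the value $1$ at $v_\Lambda$, so $\eta\le0$. Integrality for $\Lambda=\rho$ forces $\eta=0$. Thus $h=(n^-)^{-1}n^{-1}$ and $v_\rho^*(hv_\rho)=1$. Since $K=\bigsqcup I'wI$, (G2) gives
$$h\in I'I=(K\cap U^-)\,T(O)\,(K\cap U^+).$$
By uniqueness, $n\in K$. So $\pi^{d}\pi^{-\nu}$ is integral on $V(\rho)_O$, and the weights $\rho-\alpha_i$ show that $\nu$ is dominant.
\end{proof}

In particular, $K$ is the full stabilizer of the lattices $V(\Lambda)_O$, and $I$ is the stabilizer in $K$ of the line $\kappa v_\rho$. So membership in $IxI$ is preserved by any extension of valued fields with the same uniformizer.

\section{A Criterion for the Bruhat Order}\label{sec:crit}

\begin{definition}
For $w\in W$, let $\Gamma(w)$ be the set of $\gamma\in Q^\vee_+$ for which there are positive real roots $\beta_1,\dots,\beta_m$ with $w=s_{\beta_1}\cdots s_{\beta_m}$ and $\beta_1^\vee+\dots+\beta_m^\vee\le\gamma$.
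\end{definition}

These are the degree bounds for chains of torus invariant curves that occur in the study of curve neighborhoods and quantum Bruhat graphs; see \cite{MM}.

\begin{thm}\label{thm:crit}
Let $\mu\le\zeta$ be a nondegenerate inequality of dominant coweights. Let $x=\pi^\nu w\in\WT$ have type at most $\zeta$. If $\nu-\mu\in\Gamma(w)$, then $\pi^\mu\le' x$.
\end{thm}

This is modeled on Schremmer's criterion for affine Weyl groups \cite{S}, and the function $L$ below is a form of his length functional. The last step of the proof adapts Kac's description of $P(\lambda)$ in \cite[\S11.2]{K}. We prepare with two lemmas.

\subsection{Degrees}

\begin{lem}\label{lem:deg}
Let $w\in W$, $\gamma\in\Gamma(w)$, and $\beta\in\Phi^+$.
\begin{enumerate}
\item We have $\gamma+\beta^\vee\in\Gamma(s_\beta w)$. If $s_\beta w<w$, then $\gamma\in\Gamma(s_\beta w)$.
\item If $w\ne1$, then $\beta$ can be chosen with $s_\beta w<w$ and $\gamma-\beta^\vee\in\Gamma(s_\beta w)$.
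\item If $i\in\supp\gamma$ and $i\notin\supp w$, then $\gamma-\alpha_i^\vee\in\Gamma(w)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first claim is clear. For the second, fix a factorization of $w$ as in the definition. Since $w^{-1}\beta<0$, there is an $l$ such that $\theta=s_{\beta_{l-1}}\cdots s_{\beta_1}\beta$ is positive and $s_{\beta_l}\theta$ is negative. Replacing the factor $s_{\beta_l}$ by $s_\theta s_{\beta_l}$ gives $s_\beta w$. It is enough to show that $\beta_l^\vee\in\Gamma(s_\theta s_{\beta_l})$, and we may assume $\theta\neq\beta_l$.

By \cite{D}, the dihedral group generated by $s_\theta$ and $s_{\beta_l}$ has Coxeter generators for which its positive roots are those of its roots that lie in $\Phi^+$. Let $\ell'$ be its length function. Then $\ell'(s_\theta s_{\beta_l})<\ell'(s_{\beta_l})$. We show by induction on $\ell'(s_\psi)$ that $\psi^\vee\in\Gamma(z)$ for each positive root $\psi$ of this group and each element $z$ of even length less than $\ell'(s_\psi)$.

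If $\ell'(s_\psi)=1$, then $z=1$. Otherwise $s_\psi=s_\sigma s_{\psi'}s_\sigma$, where $\sigma$ is a simple root of the dihedral group, $\psi'=s_\sigma\psi>0$, and $\ell'(s_{\psi'})=\ell'(s_\psi)-2$. As $s_\psi\sigma<0$, we have $\ip{\psi^\vee}{\sigma}\ge1$, so $\psi'^\vee+\sigma^\vee\le\psi^\vee$. This handles the two elements $s_\sigma s_{\psi'}$ and $s_{\psi'}s_\sigma$ of length $\ell'(s_\psi)-1$. Induction handles the shorter ones.

(2) Among the factorizations with $\sum\beta_l^\vee\le\gamma$, choose one for which this sum has minimal height. If $s_{\beta_1}w>w$, then (1) applied to $s_{\beta_1}w$ gives a smaller one. So $\beta=\beta_1$ works.

(3) Iterating (2) gives a factorization all of whose roots are supported on $\supp w$.
\end{proof}

\subsection{Frames}

A \textbf{frame} of $x\in\WT$ is a triple $(u,\nu,w)$ with $x=u^{-1}\pi^\nu w$. The other frames of $x$ are the triples $(mu,m\nu,mw)$ with $m\in W$. For $\beta\in\Phi^+$, let $\epsilon_u(\beta)$ be $1$ if $s_\beta u<u$ and $0$ otherwise, and put
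$$L(\beta)=\ip{\nu}{\beta}+1-\epsilon_u(\beta)-\epsilon_w(\beta).$$
This is the signed number of walls $\{\beta=j\}$ between $\pi^\nu w\fc'$ and $u\fc$. Reflecting in the one nearest to $u\fc$ gives the arrows
\begin{align}
(u,\nu,w)&\to'(s_\beta u,\ \nu-\epsilon_u(\beta)\beta^\vee,\ w)&&\text{if }L(\beta)>0,\label{eq:D1}\\
(u,\nu,w)&\to'(s_\beta u,\ \nu+(1-\epsilon_u(\beta))\beta^\vee,\ w)&&\text{if }L(\beta)<0.\label{eq:D2}
\end{align}
Reflecting in the one nearest to $\pi^\nu w\fc'$ gives the same formulas with the roles of $u$ and $w$ exchanged.

\begin{lem}\label{lem:acyclic}
The relation $\to'$ has no cycles.
\end{lem}

\begin{proof}
An interior point of the string from $\nu$ to $s_\beta\nu$ is not conjugate to $\nu$. So an arrow $x\to' z$ lowers the type unless its wall contains $0$ or $x(0)$.

Let $N(z)$ be the least value of $\ell(u)+\ell(w)$ over the frames $(u,\lambda,w)$ of $z$ with $\lambda$ dominant. We show that $N(x)<N(z)$ in the remaining cases. Take a frame of $z$ attaining $N(z)$. By symmetry we may assume that $x$ has the frame $(s_\beta u,\lambda,w)$ with $\beta>0$. If $s_\beta u<u$, we are done. Otherwise $L(\beta)\le0$, because the wall of the arrow does not separate $\fc$ from $z\fc'$. Then $\ip{\lambda}{\beta}=0$ and $s_\beta w<w$, and $(u,\lambda,s_\beta w)$ is a frame of $x$.
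\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Call a frame $(u,\nu,w)$ good if $\nu-\mu\in\Gamma(u)+\Gamma(w)$. A good frame of an element below $x$ has $\mu\le\nu\le\zeta$, so there are finitely many of them. By Lemma \ref{lem:acyclic}, we can choose $z\le' x$ minimal among the elements that have a good frame. We will show that $z=\pi^\mu$.

Step 1: Every good frame of $z$ has $L(\beta)\ge0$ for all $\beta>0$. Otherwise \eqref{eq:D2} applies, and its target is good by Lemma \ref{lem:deg}(1).

Step 2: Let $(u,\nu,w)$ be a good frame of $z$ with $u\ne1$. By Lemma \ref{lem:deg}(2), there is a $\beta$ with $s_\beta u<u$ such that $(s_\beta u,\nu-\beta^\vee,w)$ is good. Minimality, \eqref{eq:D1}, and Step 1 give $L(\beta)=0$, that is, $\ip{\nu}{\beta}=\epsilon_w(\beta)$. Therefore
$$(s_\beta u,\ \nu-\epsilon_w(\beta)\beta^\vee,\ s_\beta w)$$
is another frame of $z$. It is good by Lemma \ref{lem:deg}(1). Repeating this, we find that the frame of $z$ of the form $(1,\nu,w)$ is good. By symmetry, so is its frame $(w^{-1},w^{-1}\nu,1)$. From now on $\nu$ and $w$ refer to these frames.

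Step 3: We claim that $\ip{\nu}{\alpha_i}\le0$ for all $i\in\supp(\nu-\mu)$. Suppose $\beta>0$ and $w^{-1}\beta<0$. Step 1 applied to $\beta$ in the first frame gives $\ip{\nu}{\beta}\ge0$. Applied to $-w^{-1}\beta$ in the second frame, it gives $\ip{\nu}{\beta}\le0$. The span of these roots $\beta$ contains every $\alpha_i$ with $i\in\supp w$, so the claim holds for such $i$. If $i\in\supp(\nu-\mu)$ lies outside $\supp w$, then $(s_i,\nu,w)$ is good by Lemma \ref{lem:deg}(3). Minimality and \eqref{eq:D1} give $\ip{\nu}{\alpha_i}+1\le0$.

Step 4: Suppose $\nu\ne\mu$, and let $M$ be a connected component of $\supp(\nu-\mu)$. For $i\in M$ we have $\ip{\nu-\mu}{\alpha_i}\le0$, so $M$ is not of finite type \cite[Thm.~4.3]{K}. Write $\zeta-\nu=\gamma_1+\gamma_2$, with $\gamma_1$ supported on $M$ and $\gamma_2$ supported off $M$. For $i\in M$,
$$\ip{\gamma_1}{\alpha_i}=\ip{\zeta}{\alpha_i}+\ip{-\nu}{\alpha_i}+\ip{-\gamma_2}{\alpha_i},$$
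and each term on the right is nonnegative. Since $\gamma_1\ge0$ and $M$ is affine or indefinite, the same theorem forces the left side to vanish for all $i\in M$. Hence $\zeta$ vanishes on $M$, and $\supp\gamma_2$ has no vertex adjacent to $M$. So $M$ is a component of $\supp(\zeta-\mu)$ that contradicts nondegeneracy.

Thus $\nu=\mu$. Then $0\in\Gamma(w)$, so $w=1$ and $z=\pi^\mu$.
\end{proof}

\begin{ex}
In type $\widetilde A_1$, take $\nu$ with $\ip{\nu}{\alpha_0}=0$ and $\ip{\nu}{\alpha_1}=1$, and let $\mu=\nu-\alpha_0^\vee-\alpha_1^\vee$. The element $\pi^\nu s_0s_1$ has the frame $(s_0,\nu,s_1)$, and
$$(s_0,\nu,s_1)\to'(s_0,\nu-\alpha_1^\vee,1)\to'(1,\mu,1).$$
If instead $\nu=0$, then everything below $s_0s_1$ lies in $W$, and $\pi^\mu$ is not reached. So nondegeneracy cannot be dropped.
\end{ex}

\subsection{Comparing the Two Orders}

\begin{prop}\label{prop:convert}
If $\mu$ is dominant and $\pi^\mu\le' z$, then $\pi^\mu m\le zm$ for every $m\in W$.
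\end{prop}

\begin{proof}
By induction, suppose that $z\to' z_1$ and that the conclusion holds for $z_1$ and every $m$. If the wall of the arrow misses $z(0)$, it also separates $\fc$ from $zm\fc$. Then $zm\to z_1m$, and we are done.

Otherwise $z_1=zs_\beta$ with $\beta\in\Phi^+$, and $z\fc$ is on the same side of the wall as $\fc$. If $m^{-1}\beta<0$, then again $zm\to z_1m$. If $m^{-1}\beta>0$, then \eqref{eq:thin} and the hypothesis give $\pi^\mu m\le\pi^\mu s_\beta m\le z_1s_\beta m=zm$.
\end{proof}

\section{Retractions}\label{sec:ret}

\begin{prop}\label{prop:ret}
\leavevmode
\begin{enumerate}
\item If $x\in\WT$ and $IxI'$ meets $U^+x'I'$, then $x'\le' x$. If moreover $x\in W$, then $x'=x$.
\item If $g\in U^+\pi^\nu wI'$ has Gauss coweight $\xi$, then $\nu-\xi\in\Gamma(w)$.
\end{enumerate}
\end{prop}

Both parts come from sliding the base chamber to infinity along a ray. The folding that results is of the kind that defines Hecke paths in \cite{GR}, and related paths are connected with Bruhat chains in \cite{M2, HP2}. For $\tau\ge0$, let $D_\tau^\pm$ be the germ at $\tau\rho^\vee$ of $\tau\rho^\vee\pm C$, so that $D_0^+=\fc$.

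\begin{lem}\label{lem:fold}
Let $\ff=\fc'$ and $g\in G^+$, or let $\ff=\fs$ and $g\in G$. Then $\pos_\ff(D_\tau^+,g)$ is obtained from $\pos_\ff(\fc,g)$ by finitely many steps $x\mapsto rx$. In each step, $r$ is the reflection in a wall $\{\beta=j\}$ with $\beta>0$, $j>0$, and $x\ff\subset\{\beta\ge j\}$.
\end{lem}

\begin{proof}
The positions are defined by (M3). An apartment containing $D_\tau^+$ contains both $D_{\tau'}^\pm$ for all $\tau'$ slightly larger than $\tau$. The same holds for $D_\tau^-$ and $\tau'$ slightly smaller. By compactness, it suffices to pass from $D^-=D_\tau^-$ to $D^+=D_\tau^+$ at a single point $p=\tau\rho^\vee$ with $\tau>0$.

Let $A$ contain $D^-$ and $g\ff$. In $A$, the germ $g\ff$ is either a negative sector germ or a negative local chamber at a point $\le p$. So $A$ has a negative local chamber $E$ at $p$ that lies on the same side as $g\ff$ of every root hyperplane through $p$. By (M2), every apartment containing $p$ and $g\ff$ contains $E$.

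Choose a minimal gallery $D^-=E_0,E_1,\dots,E_m=E$ of negative local chambers of $A$ at $p$. Choose apartments $A_l$ containing $D^+$ and $E_l$, with $A_0=\A$ and $A_m\supset g\ff$. Put $\theta_l=\phi_{\A,A_l}\phi_{A_l,A}$, and let $x_l\in\Wh$ agree with $\theta_lg$ on $\ff$. Then $x_0=\pos_\ff(D^-,g)$ and $x_m=\pos_\ff(D^+,g)$.

The maps $\phi_{\A,A_{l-1}}$ and $\phi_{\A,A_l}$ agree on $A_{l-1}\cap A_l$, because all three apartments contain $D^+$. So $\theta_{l-1}$ and $\theta_l$ agree on the panel $P$ common to $E_{l-1}$ and $E_l$, and they are equal if $A_l\supset E_{l-1}$.

Suppose they are not equal. By (M2), some half-apartment of $A_{l-1}$ contains $D^+$ and $P$ but not $E_{l-1}$. Its wall contains $P$. Its image under $\phi_{\A,A_{l-1}}$ contains $D^+$ and has $p$ on its wall, so it is $\{\beta\ge j\}$ with $\beta>0$ and $j=\beta(p)>0$. The element $\theta_l\theta_{l-1}^{-1}$ fixes a panel in this wall, so it is the reflection $r$, and $x_l=rx_{l-1}$. Finally, $\theta_{l-1}(E_l)$ lies in $\{\beta\ge j\}$. Since the gallery is minimal, so do $\theta_{l-1}(E)$ and $\theta_{l-1}(g\ff)=x_{l-1}\ff$.
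\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ret}]
By (M1), each element of $U^+$ fixes $D_\tau^+$ for large $\tau$, and each element of $U^-$ fixes $\fs$.

(1) For $g$ in the intersection and $\ff=\fc'$, the steps of Lemma \ref{lem:fold} lead from $x$ to $x'$. Each of them is an arrow $\to'$, because $j>0$. If $x\in W$, no step is possible.

(2) After left multiplication we may assume that $\nu=0$ and $g\in\dot wI'$. Take $\ff=\fs$. An apartment containing $\fc$ and $g\fs$ contains the whole sector $g(-C)$ by (M2). Hence $\pos_\fs(\fc,g)=\pos_{\fc'}(\fc,g)=w$, and the steps lead from $w$ to $\pi^\xi$.

A step starting at $m\pi^\sigma$ requires $\psi=-m^{-1}\beta$ to be positive, and it ends at $ms_\psi\pi^{\sigma-j\psi^\vee}$. So $ws_{\psi_1}\cdots s_{\psi_d}=1$ and $-\xi=\sum j_l\psi_l^\vee$ with every $j_l\ge1$. Thus $-\xi\in\Gamma(w)$.
\end{proof}

\begin{prop}\label{prop:turn}
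Let $g\in IxI$ with $x\in\WT$, and let $m\in W$. Then $g\dot m^{-1}\in IzI'$ for some $z$ with $zm\le x$.
\end{prop}

\begin{proof}
Write $x=x_0w$ as in \eqref{eq:thin}. By \eqref{eq:BN}, each element of $\dot wI\dot m^{-1}$ lies in $Iw'm^{-1}I'$ for some $w'\le w$. So it is enough to show that $h=\dot x_0b\dot u$ lies in $Ix_0uI'$ for all $b\in I$ and $u\in W$.

No wall through $x_0(0)$ separates $\fc$ from $x_0\fc$. By (M2), an apartment containing $\fc$ and $h\fc'$ therefore contains $x_0\fc$. Since $\dot x_0b\dot x_0^{-1}$ fixes $x_0\fc$, we get $\pos_{\fc'}(\fc,h)=\pos_{\fc'}(x_0\fc,h)=x_0u$.
\end{proof}

\section{Degenerations}\label{sec:deg}

\subsection{Arcs}

For a domain $R$, let $G(R)$ be the group of $g\in G(\Frac R)$ such that $gV(\Lambda)_R=V(\Lambda)_R$ for all dominant $\Lambda$. Let $\cR=O[\![t]\!]$ and $\cF=\Frac\cR$. Each prime of the regular local ring $\cR$ of height one gives a discrete valuation on $\cF$, to which the previous sections apply. We use the $\pi$-adic one unless we say otherwise.

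\begin{definition}
An element $g\in G(\cF)$ \textbf{has a value at $0$} if the matrix entries of $g^{\pm1}$ on the modules $V(\Lambda)$ are regular at $t=0$ and specialize to those of $g(0)^{\pm1}$, for some $g(0)\in G(F)$. An \textbf{arc} is an element of $G(\cR[1/\pi])$ that has a value at $0$.
\end{definition}

\begin{thm}\label{thm:arc}
Let $x\in\WT$. If an arc $g$ lies in $IxI$, then $g(0)\in IyI$ for some $y\le x$. Conversely, for every $y\le x$ there is an arc $g\in G(F[t])$ in $IxI$ with $g(0)=\dot y$.
\end{thm}

We prove three lemmas first. With Section \ref{sec:adm} in mind, we allow a second pole. Let $q\in\cR$ be congruent to $\pi$ modulo $t$ and not divisible by $\pi$. Then $q$ is prime, and unique factorization gives
\begin{equation}\label{eq:semi}
\val\, c(0)\ge\val_\pi(c)+\val_q(c)\qquad\text{for }c\in\cR[1/\pi q].
\end{equation}

In the next two lemmas, $g\in G(\cR[1/\pi q])$ has type $\lambda$ at $\pi$ and type $\eta$ at $q$, and it has the value $g(0)=\pi^\mu$ with $\mu$ dominant. Put $\zeta=\lambda+\eta$. By \eqref{eq:pole} and \eqref{eq:semi}, $\mu\le\zeta$.

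\begin{lem}\label{lem:nondeg}
The inequality $\mu\le\zeta$ is nondegenerate.
\end{lem}

\begin{proof}
Let $J=\supp(\zeta-\mu)$. Suppose that $\zeta$ vanishes on a component $M$ of $J$, so that $\lambda$ and $\eta$ do too. Fix $i\in M$, and put $\Lambda=\Lambda_i$ and $\Lambda'=\sum_{j\notin J}\Lambda_j$. By \eqref{eq:pole}, the vector
\begin{equation}\label{eq:unit}
\pi^{\ip{\lambda}{\Lambda'}}q^{\ip{\eta}{\Lambda'}}g^{-1}v_{\Lambda'}
\end{equation}
lies in $V(\Lambda')_\cR$. Its coefficient at $v_{\Lambda'}$ equals $1$ at $t=0$, so it is a unit of $\cR$.

Let $G_J$ be generated by $T$ and the root subgroups supported on $J$. It stabilizes the line through $v_{\Lambda'}$. Let $V_J\subset V(\Lambda)$ be the sum of the weight spaces with weights in $\Lambda-\sum_{j\in J}\Z\alpha_j$, and let $\pr$ be the projection onto it. A positive root subgroup outside $G_J$ acts trivially on $V_J$, and a negative one satisfies $\pr\circ e_\beta(c)=\pr$. We have $g^{-1}\in U^-TU^+$, because $v_\rho^*(g^{-1}v_\rho)$ is nonzero at $t=0$. So $\pr\circ g^{-1}$ acts on $V_J$ as some $a\in G_J(\cF)$. Put
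$$v=a^{-1}v_\Lambda,\qquad v'=g^{-1}v,\qquad\text{so that }\pr(v')=v_\Lambda .$$

We first show that $v'\in V(\Lambda)_\cR$. Fix a prime of $\cR$ of height one, and use its valuation to define $K$, $I$, and $I'$. Write $g^{-1}a^{-1}\in hTU^+$ with $h\in K$. Then $hv_{\Lambda'}$ is proportional to \eqref{eq:unit}, so its coefficient at $v_{\Lambda'}$ is a unit. By (G2), $h\in I'wI$ for some $w$ fixing $\Lambda'$, which means that $\supp w\subset J$. Then $hv_\Lambda$ has a unit coefficient at the weight $w\Lambda$ of $V_J$. Since $v'$ is a multiple of $hv_\Lambda$ and $\pr(v')=v_\Lambda$, the multiplier is a unit. So $v'$ is integral at every prime of height one, and hence over $\cR$.

Next we show that $\val_\pi(v)\ge\ip{\lambda}{\Lambda}$. By the Iwasawa decomposition of $G_J$ at $\pi$, we have $v=c\,hv_\Lambda$ with $c\in\cF$ and $h\in K\cap G_J$. Let $h^{-1}g\in U^+\pi^\nu K$. Proposition \ref{prop:ret}(1) gives $\nu\in P(\lambda)$. As $hv_{\Lambda'}$ is a unit multiple of $v_{\Lambda'}$, \eqref{eq:iwa} and \eqref{eq:unit} give $\ip{\nu}{\Lambda'}=\ip{\lambda}{\Lambda'}$. So $\supp(\lambda-\nu)\subset J$. This support misses $M$, because $\nu\le\lambda$ is nondegenerate. Hence $\ip{\nu}{\Lambda}=\ip{\lambda}{\Lambda}$, and \eqref{eq:iwa} gives
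$$0\le\val_\pi(v')=\val_\pi(v)-\ip{\lambda}{\Lambda}.$$

The same argument at $q$ gives $\val_q(v)\ge\ip{\eta}{\Lambda}$. The vector $v=gv'$ has entries in $\cR[1/\pi q]$, and the coefficient of $v(0)=\pi^\mu v'(0)$ at $v_\Lambda$ is $\pi^{\ip{\mu}{\Lambda}}$. By \eqref{eq:semi}, $\ip{\mu}{\Lambda_i}\ge\ip{\zeta}{\Lambda_i}$. This contradicts $i\in J$.
\end{proof}

\begin{lem}\label{lem:key}
If $g\in U^+\pi^\nu wI'$, then $\pi^\mu\le'\pi^{\eta+\nu}w$.
\end{lem}

\begin{proof}
Let $\xi$ be the Gauss coweight of $g$ at $\pi$. Apply \eqref{eq:semi} to $v_\Lambda^*(g^{-1}v_\Lambda)$, using \eqref{eq:gauss} at $\pi$ and \eqref{eq:pole} at $q$. This gives $\mu\le\xi+\eta$. By Proposition \ref{prop:ret}(2), $\nu-\xi\in\Gamma(w)$, so $\eta+\nu-\mu\in\Gamma(w)$. By Proposition \ref{prop:ret}(1), $\nu\in P(\lambda)$, so $\pi^{\eta+\nu}w$ has type at most $\zeta$. Lemma \ref{lem:nondeg} now allows us to apply Theorem \ref{thm:crit}.
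\end{proof}

For an affine root $a=\beta+j\pi$, write $e_a(c)=e_\beta(c\pi^j)$. Let $H\subset I$ be the subgroup of $G(\cF)$ generated by $T(O[t^{\pm1}])$ and the $e_a(c)$ with $a>0$ and $c\in O[t^{\pm1}]$.

\begin{lem}\label{lem:conj}
Fix $b\in H$ and $c\in F$. Let $h_N$ be $e_\beta(ct^N)$ for a fixed $\beta\in\Phi$, or $(1+ct^N)^\nu$ for a fixed $\nu\in Y$. For large $N$, the element $bh_Nb^{-1}$ has the value $1$ at $0$.
\end{lem}

\begin{proof}
The element $h_N^{\pm1}$ acts as $\sum_{d\ge0}(ct^N)^dE_d$, where $E_0=1$ and $E_d$ is a divided power or a binomial coefficient in the integral enveloping algebra. Over $\mathbb Q$, each $E_d$ is a polynomial of degree at most $d$ in a fixed finite dimensional graded subspace of the Lie algebra.

Real root vectors act locally nilpotently on the Lie algebra. So conjugation by a generator of $H$ turns such an element into a combination of such elements, for a larger subspace that does not depend on $d$. The coefficients lie in $F[t^{\pm1}]$, and their poles at $t=0$ have order at most a constant times $d$. The same therefore holds for conjugation by $b$. Take $N$ larger than the constant.
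\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arc}]
The bound \eqref{eq:pole} for $g$ passes to $g(0)$. By Lemma \ref{lem:bounded}, $g(0)\in IyI$ for some $y=\pi^\mu m\in\WT$. After multiplying by constant elements of $I$, we may assume that $g(0)=\dot y$. We use induction on the number of positive real roots that are negative on $\mu$.

Suppose $\ip{\mu}{\alpha_i}<0$ for some $i$, so that $y<s_iy$. By \eqref{eq:BN}, the arc $\dot s_ig$ lies in $IxI$ or $Is_ixI$. Induction and Lemma \ref{lem:lift} give $y\le x$.

Suppose $\mu$ is dominant. The arc $g'=g\dot m^{-1}$ has the value $\pi^\mu$, and it has type $0$ at $q=\pi-t$. By Proposition \ref{prop:turn}, $g'\in IzI'$ with $zm\le x$. Choose $z'$ with $g'\in U^+z'I'$. Lemma \ref{lem:key} and Proposition \ref{prop:ret}(1) give $\pi^\mu\le' z'\le' z$. By Proposition \ref{prop:convert},
$$y=\pi^\mu m\le zm\le x .$$

For the converse, let $x\to z$ be an arrow, and let $a$ be the positive affine root of its wall, so that $z^{-1}a>0$. A computation in $SL_2$ gives
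\begin{equation}\label{eq:sl2}
e_{-a}(c)\,\dot z=e_a(\pm c^{-1})\,h\,\dot x\,e_{z^{-1}a}(\pm c^{-1})
\end{equation}
with $h\in T(O[c^{\pm1}])$. We show by induction along a chain from $y$ up to $x$ that the required arc can be found in $H\dot xH$. Suppose $g=b_1\dot zb_2$ works for $z$. Then
$$b_1e_{-a}(t^N)\dot zb_2=\bigl(b_1e_{-a}(t^N)b_1^{-1}\bigr)\,g$$
lies in $H\dot xH\subset G(F[t^{\pm1}])$. For large $N$ it has the value $\dot y$ at $0$ by Lemma \ref{lem:conj}, and so it lies in $G(F[t])$.
\end{proof}

\subsection{Schubert Varieties}

Now let $F=k(\!(\pi)\!)$ with $k$ algebraically closed.

\begin{definition}
Let $S$ be an irreducible affine variety over $k$ with coordinate ring $R$. A \textbf{family} over $S$ is an element $g\in G(R(\!(\pi)\!))$ that induces an element of $G(R'(\!(\pi)\!))$ for every homomorphism $R\to R'$ of $k$-domains. A subset $Z\subset G(F)$ is \textbf{closed} if $\{p\in S:g_p\in Z\}$ is Zariski closed for every family $g$.
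\end{definition}

Write $x=u\pi^\lambda w$ as in \eqref{eq:thin}. Let $f_x(g)$ be the coefficient of $\pi^{-\ip{\lambda}{\rho}}\dot w^{-1}v_\rho$ in $g^{-1}\dot uv_\rho$. This is a regular function on every family.

\begin{thm}\label{thm:closure}
For every $x\in\WT$, the closure of $IxI$ in $G(F)$ is $\bigsqcup_{y\le x}IyI$, and
$$IxI=\{g\in\overline{IxI}:f_x(g)\ne0\}.$$
More generally, $\bigsqcup_{y\in\Omega}IyI$ is closed for every lower set $\Omega\subset\WT$ whose types are bounded above.
\end{thm}

We begin with the statement about $f_x$, which holds over any infinite field $k$.

\begin{lem}\label{lem:eqn}
Let $g\in IyI$ with $y\le x$. Then $f_x(g)\ne0$ if and only if $y=x$.
\end{lem}

\begin{proof}
Let $g=b_1\dot xb_2$ with $b_1,b_2\in I$, where we take $\dot x=\dot u\pi^\lambda\dot w$. Modulo $\pi$, the vector $\dot u^{-1}b_1^{-1}\dot uv_\rho$ is a nonzero multiple of $v_\rho$ plus terms of weight $\rho-\gamma$, where $\gamma$ is a sum of positive roots and $u\gamma$ is a sum of negative roots. Since $u$ is minimal, $\ip{\lambda}{\gamma}>0$ for these terms. So the coefficient of $\pi^{-\ip{\lambda}{\rho}}$ in $g^{-1}\dot uv_\rho$ is a nonzero multiple of the reduction of $b_2^{-1}\dot w^{-1}v_\rho$. Hence $f_x(g)\ne0$.

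Conversely, suppose $f_x(g)\ne0$. Write $g=\dot un\pi^\nu\dot w'b$ with $n\in U^+$ and $b\in I$. Then
$$g^{-1}\dot uv_\rho=\pi^{-\ip{\nu}{\rho}}b^{-1}\dot w'^{-1}v_\rho .$$
We have $\nu\le\lambda$ by \eqref{eq:pole}, so $\nu=\lambda$. By (G2), $w^{-1}\rho$ is a weight of the Demazure module generated by $\dot w'^{-1}v_\rho$. This implies $w\le w'$ \cite[Ch.~8]{Ku}, so $x\le x':=u\pi^\lambda w'$ by \eqref{eq:thin}. The arc $\dot u\,t^{\rho^\vee}nt^{-\rho^\vee}\pi^\lambda\dot w'$ lies in $IyI$, and its value at $0$ lies in $Ix'I$. Theorem \ref{thm:arc} gives $x'\le y$, so $y=x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closure}]
Let $\Omega$ be a lower set with types at most $\lambda$, and let $Z$ be the union of its cells. Given a family $g$ over $S$, replace $S$ by an irreducible component of the closure of $\{p:g_p\in Z\}$. That set is then dense, and we must show that it is all of $S$. We may assume $\dim S>0$.

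In the matrix of $g^{-1}$ on $V(\rho)$, the coefficients of $\pi^d$ with $d<-\ip{\lambda}{\rho}$ vanish on a dense set, so they vanish. By Lemma \ref{lem:bounded}, $g\in IzI$ over the field $\Frac R[\![\pi]\!]$, for some $z\in\WT$.

The local ring of any point $p\in S$ is dominated by a discrete valuation ring of $\Frac R$. Completing it gives an injection $R\to k'[\![t]\!]$, for some field $k'\supset k$, that reduces modulo $t$ to evaluation at $p$. The image of $g$ is an arc over $k'(\!(\pi)\!)$ that lies in $IzI$ and has the value $g_p$. By Theorem \ref{thm:arc}, $g_p\in IyI$ for some $y\le z$.

By Lemma \ref{lem:eqn}, $f_z(g)$ is a nonzero element of $R$, and $g_p\in IzI$ wherever it does not vanish. This open set contains a point with $g_p\in Z$. So $z\in\Omega$, and every $g_p$ lies in $Z$.

Thus $\bigsqcup_{y\le x}IyI$ is closed. The closure of $IxI$ is stable under $I$ on both sides. Applying \eqref{eq:sl2} with $c\in k^\times$ along a chain of arrows shows that it contains every $IyI$ with $y\le x$. Lemma \ref{lem:eqn} gives the remaining claim.
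\end{proof}

\begin{rem}
Density was proved using only translates of root subgroups. So the closures do not depend on our choice of families. They are the same for any smaller class that contains the root subgroups and is stable under translation, such as the class given by the ind-group structure in \cite{Ku}.
\end{rem}

The order is graded by the length function $\ell$ of \cite{MO}, as shown in \cite{P}. This gives the following.

\begin{cor}
The zero set of $f_x$ in $\overline{IxI}$ is the union of the $\overline{IyI}$ over the cocovers $y$ of $x$. For $y\le x$, every maximal chain of Schubert varieties from $\overline{IyI}$ to $\overline{IxI}$ has $\ell(x)-\ell(y)$ steps.
\end{cor}

\begin{cor}
For dominant $\lambda$, the closure of $K\pi^\lambda K$ is the union of the $K\pi^\mu K$ over the dominant $\mu\in P(\lambda)$.
\end{cor}

\begin{proof}
The elements with coweight in $P(\lambda)$ form a lower set, so the union is closed. For dominant $\mu\in P(\lambda)$, Theorem \ref{thm:crit} and Proposition \ref{prop:convert} give $\pi^\mu\le\pi^\lambda$.
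\end{proof}

\subsection{Local Models}\label{sec:adm}

We return to a general field $F$. A \textbf{Hecke modification of type $\eta$} is an element $g\in G(\cR[1/q])$, for some $q$ as in \eqref{eq:semi}, that has type $\eta$ at $q$ and lies in $I$ at $\pi$. Its \textbf{limit} is its value at $0$, when that value exists. Put
$$\Adm(\eta)=\{y\in\WT:y\le\pi^{w\eta}\text{ for some }w\in W\}.$$

\begin{thm}\label{thm:adm}
The set of limits of Hecke modifications of type $\eta$ is $\bigsqcup_{y\in\Adm(\eta)}IyI$.
\end{thm}

\begin{proof}
Let $g$ be a Hecke modification with a limit. By \eqref{eq:pole}, \eqref{eq:semi}, and Lemma \ref{lem:bounded}, we may assume that $g(0)=\dot y$ with $y\in\WT$. As in the proof of Theorem \ref{thm:arc}, there is a product $u$ of simple reflections, each of which raises the element it is applied to, such that $uy=\pi^\mu m$ with $\mu$ dominant.

After adjusting by an element of $T(O)$, the element $g'=\dot ug\dot m^{-1}$ has the value $\pi^\mu$. By \eqref{eq:BN} and Proposition \ref{prop:ret}(1), $g'\in U^+u'm^{-1}I'$ for some $u'\le u$. Lemma \ref{lem:key} with $\lambda=0$ gives $\pi^\mu\le'\pi^\eta u'm^{-1}$. By Proposition \ref{prop:convert} and \eqref{eq:thin},
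$$uy=\pi^\mu m\le\pi^\eta u'\le\pi^\eta u=u\pi^{u^{-1}\eta}.$$
Applying Lemma \ref{lem:lift} once for each factor of $u$ gives $y\le\pi^{u^{-1}\eta}$.

Conversely, let $y\le\pi^\nu$ with $\nu\in W\eta$. The proof of Theorem \ref{thm:arc} gives $b_1,b_2\in H$ such that $b_1\pi^\nu b_2$ has the value $\dot y$. Put $q=\pi-t^N$ and
$$g=b_1q^\nu b_2=(b_1\pi^\nu b_2)\cdot b_2^{-1}(1-t^N/\pi)^\nu b_2 .$$
For large $N$, Lemma \ref{lem:conj} gives $g(0)=\dot y$. The entries of $g^{\pm1}$ lie in $O[t^{\pm1},1/q]$ and are regular at $t=0$, so $g\in G(\cR[1/q])$. The first expression shows that $g$ has type $\eta$ at $q$ and lies in $I$ at $\pi$. Multiplying by constant elements of $I$ gives all of $IyI$.
\end{proof}

\subsection*{Further Work}

Our results describe Schubert varieties as topological spaces, and they do not address scheme structures or normality. Since each cell is a principal open subset of its closure, it is natural to try to extend the perverse sheaves of \cite{BV} to Iwahori level and to compare their stalks with the polynomials proposed in \cite{M2, HP2}. Theorem \ref{thm:adm} predicts the support of the central sheaves in such a theory.

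\end{document}
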